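\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Configurations with the same $\mathcal{G}$-invariant]{The number of
matroid configurations with the same $\mathcal{G}$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
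The configuration of a matroid is its abstract lattice of cyclic flats,
labeled by size and rank. It determines the $\G$-invariant, and Bonin
constructed many different configurations that have the same
$\G$-invariant. For every rank $r$ with $3\le r\le n-3$, we find, up to an
absolute constant factor, the logarithm of the greatest number of
configurations of rank-$r$ matroids on $n$ elements that share a
$\G$-invariant. We also show that almost every configuration belongs to a
family of nearly this size, on the logarithmic scale.
\end{abstract}

\maketitle

\section{Introduction}

The cyclic flats of a matroid form a lattice. If we forget which sets they
are, and keep only the abstract lattice and the size and rank of each
member, what remains is the \emph{configuration} of the matroid. Eberhardt
\cite{Eb} showed that it determines the Tutte polynomial. Bonin and Kung
\cite[Theorem 7.3]{BK} showed that it determines Derksen's $\G$-invariant
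\cite{De}, and so every valuative invariant \cite{DF}.

The $\G$-invariant does not determine the configuration. In order to
measure how much is lost in passing from one to the other, Bonin
\cite[Theorems 4.1 and 5.1]{Bo} gave two general constructions of different
configurations that have the same $\G$-invariant. Here we determine the
order of magnitude of this loss in every rank.

Consider the rank-$r$ matroids on $n$ elements that have no loops and no
coloops. Let $\kappa(n,r)$ be the number of their configurations, and let
$f(n,r)$ be the greatest number of these configurations that yield one
$\G$-invariant. If the rank or corank is at most two, then the
$\G$-invariant determines the matroid up to isomorphism. Our main result
covers all other ranks.

\begin{thm}\label{thm:main}
Let $\rho=\min\{r,n-r\}$. As $n\to\infty$, uniformly for $3\le r\le n-3$,
$$\log f(n,r)=(1-o(1))\log\kappa(n,r)=
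\Theta\left(\frac{1}{r(n-r)}\binom nr
\Bigl(1+\frac{\log^2n}{\rho^2+\log n}\Bigr)\right).$$
Moreover, apart from a fraction at most $1/n$, each of the $\kappa(n,r)$
configurations shares its $\G$-invariant with $\kappa(n,r)^{1-o(1)}$
others.
\end{thm}

The last factor has order $\log n$ for $\rho\le\sqrt{\log n}$, order
$(\log n/\rho)^2$ for $\sqrt{\log n}\le\rho\le\log n$, and order $1$ for
$\rho\ge\log n$. Maximizing over $r$, we see that the largest family of
configurations on $n$ elements with a common $\G$-invariant has
$$2^{\Theta(2^n/n^{5/2})}$$
members. For comparison, there are $2^{\Theta(2^n/n^{3/2})}$ matroids on $n$
elements \cite{Kn,BPP}. Measured in bits, the configuration therefore keeps
a fraction $\Theta(1/n)$ of the information in a matroid, and the
$\G$-invariant keeps a vanishing fraction of that. We do not determine the
implied constants.

Section \ref{sec:back} gives background and describes the earlier
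constructions, and Section \ref{sec:tools} contains four counting lemmas.
In Section \ref{sec:lower} we construct families of the size claimed in
Theorem \ref{thm:main}. In Sections \ref{sec:small} and \ref{sec:large} we
prove the matching upper bound on the number of all configurations. In
Section \ref{sec:G} we bound the number of $\G$-invariants and finish the
proof.

\section{Notation, background, and earlier constructions}\label{sec:back}

For matroid terminology, see \cite{Ox}. We write $\rk$ for the rank
function, $\nul(X)=|X|-\rk(X)$ for the nullity, and $\cZ(M)$ for the lattice
of cyclic flats. A basis of a set $X$ is a basis of $M|X$. Logarithms are
to base two, $n$ is large, and implied constants are absolute. Throughout,
$$\lambda=\log n,\qquad p=\frac rn,\qquad V=\frac{1}{r(n-r)}\binom nr .$$
Thus $V=\Omega(n^2)$ and $\binom n{r-1}=\Theta(r^2V)$. Since $r$ is the most
likely size of a \emph{$p$-random} subset of an $n$-set (one that contains
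each element independently with probability $p$), we have
\begin{equation}\label{eq:mode}
p^r(1-p)^{n-r}\ge \frac1{n+1}\binom nr^{-1}.
\end{equation}

In the upper bounds, $M$ ranges over the rank-$r$ matroids without loops or
coloops on a fixed $n$-set $E$, and we record data about $M$ in stages. A
piece of data \emph{costs} $t$ if it takes at most $2^t$ values once the
earlier data are fixed. It is \emph{known} if the earlier data determine
it. The estimate $\sum_{i\le t}\binom Ni\le(eN/t)^t$, valid for $0<t\le N$,
shows that, for $a\ge1$,
\begin{equation}\label{eq:cost}
\text{choosing at most $t$ out of at most $n^at$ known objects costs
$O(at\lambda)$.}
\end{equation}

The \emph{rank sequence} of an ordering of $E$ is the $0$--$1$ sequence of
the increments in rank along its initial segments. The invariant $\G(M)$
records how many orderings have each rank sequence. The configuration and
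the $\G$-invariant of $M$ determine those of $M^*$, so $f$ and $\kappa$ are
unchanged when $r$ is replaced by $n-r$.

We use three known results. The first is the cyclic flat axiom scheme of
Sims \cite{Si} and Bonin and de Mier \cite[Theorem 3.2]{BdM}, written in
terms of nullity.

\begin{thm}\label{thm:axioms}
Let $\cZ$ be a family of subsets of $E$ that contains $\emptyset$ and $E$
and is a lattice under inclusion. Let $\rk:\cZ\to\mathbb Z$ satisfy
$\rk(\emptyset)=0$. Suppose that $\rk$ and $\nul$ are strictly increasing on
$\cZ$ and that, for all incomparable $X,X'\in\cZ$,
\begin{equation}\label{eq:Z3}
|X\cup X'|\ge\rk(X\vee X')+\nul(X)+\nul(X')-\nul(X\wedge X').
\end{equation}
Then $\cZ$ is the set of cyclic flats, with the given ranks, of a matroid on
$E$. Its rank function is $\rk(W)=\min_{X\in\cZ}(\rk(X)+|W-X|)$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{BK}}]\label{thm:cat}
The $\G$-invariant is equivalent to the data of the number of maximal chains
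of flats with each sequence of sizes.
\end{thm}

\begin{thm}[\cite{PPfixed}]\label{thm:PP}
For $r\ge3$ and $n\ge r+12$, the logarithm of the number of rank-$r$ matroids
on $E$ is at most $\frac1{n-r+1}\binom nr\log(e(n-r+1))$.
\end{thm}

Earlier examples of different configurations with the same $\G$-invariant
include the following.
\begin{itemize}
\item Dowling geometries \cite{BK} and free $m$-cones \cite{BL}.
\item The two constructions in \cite{Bo}. The family counted in
\cite[Section 4]{Bo} has rank four and $2^{\Theta(\sqrt n\log n)}$ members.
\item The matroids obtained by adding a parallel element to every element of
non-isomorphic matroids with the same $\G$-invariant \cite[Section 2]{Bo}.
\end{itemize}
For fixed $r$, the last construction and the counts in \cite{PPfixed} already
give the order of $\log f(n,r)$. However, it loses a factor exponential in
$r$, and on $n$ elements it yields at most $2^{2^{n/2}}$ configurations.

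Whether two \emph{given} configurations have the same $\G$-invariant is now
understood: this depends on the number of chains of cyclic flats with each
sequence of sizes and ranks. See \cite{Ha}, \cite[Section 2]{FF} and
\cite{val}, and see \cite{Eb2} for condensed configurations. The related
question of when matroids share a configuration is studied in \cite{BdM2}.
We do not use these results.

\section{The tools}\label{sec:tools}

The first lemma is a form of the method of Kleitman and Winston \cite{KW}.
That method was applied to matroids in \cite{BPP} and to codes in \cite{BTW}.

\begin{lemma}\label{lem:KW}
Let $\mathfrak F$ be a collection of subsets of $\cU$. Let $P\ge1$ and
$\theta\ge1/n$, and assume that $|\cU|\le n^{10}P$. Suppose that for each
$\cA\subseteq\cU$ with $|\cA|>P$ there are $u\in\cN\subseteq\cA$ such that
$|\cF\cap\cN|\le\theta P|\cN|/|\cA|$ whenever $u\in\cF\in\mathfrak F$. Then
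$\log|\mathfrak F|\le P+O(\theta P\lambda^2)$.
\end{lemma}

\begin{proof}
Fix a pair $(u,\cN)$ for each $\cA$. Given $\cF\in\mathfrak F$, start with
$\cA=\cU$ and $R=\emptyset$, and repeat the following while $|\cA|>P$. If
$u\notin\cF$, delete $u$ from $\cA$. If $u\in\cF$, add $\cF\cap\cN$ to $R$
and delete $\cN$ from $\cA$. The ratios $|\cN|/|\cA|$ in the steps of the
second kind add up to at most $1+\ln(n^{10})$, so $|R|=O(\theta P\lambda)$.
An examined element $u$ is in $\cF$ if and only if it is in the final set
$R$, so $R$ determines the final set $\cA$. Since $\cF=R\cup(\cF\cap\cA)$,
the result follows from (\ref{eq:cost}).
\end{proof}

\begin{lemma}\label{lem:pack}
For each $u\in\cU$, let $\tau(u)$ be a $w$-element subset of a set $D$, where
$1\le w\le n^2$. Let $P=|D|/w$ and $\delta=\lambda^{-3}$. Assume that
$|\cU|\le n^{10}P$ and that $|\tau(u)\cap\tau(v)|\le\delta w$ for all
$u\ne v$. Then there are at most $2^{O(P)}$ sets $\cF\subseteq\cU$ such that
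$$\sum_{v\in\cF-u}|\tau(u)\cap\tau(v)|\le\delta w\qquad
\text{for all }u\in\cF.$$
\end{lemma}

\begin{proof}
Let $|\cA|>2P$. By the Cauchy--Schwarz inequality, some $u\in\cA$ has
$$\sum_{v\in\cA-u}|\tau(u)\cap\tau(v)|\ge w|\cA|/P-w\ge w|\cA|/(2P).$$
Let $\cN_j$ be the set of $v\in\cA-u$ with $|\tau(u)\cap\tau(v)|\ge j$. The
sum above is $\sum_{j\ge1}|\cN_j|$, so some $j\le\delta w$ satisfies
$j|\cN_j|\ge w|\cA|/(2P(1+\ln w))$. Put $\cN=\cN_j\cup\{u\}$. If $u\in\cF$,
then
$$|\cF\cap\cN|\le1+\delta w/j\le2\delta w/j=O(\lambda^{-2}P|\cN|/|\cA|).$$
Apply Lemma \ref{lem:KW} with $2P$ in place of $P$.
\end{proof}

The next proof is a R\"odl nibble \cite{Ro}. We include it because the size
of the edges may exceed the logarithm of the degree. A hypergraph is
\emph{linear} if any two edges share at most one vertex.

\begin{lemma}\label{lem:nibble}
Let $2\le k\le\lambda^2$. If a linear $k$-uniform hypergraph has $N$ edges and
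maximum degree at most $n$, then the logarithm of its number of matchings is
$\Omega\bigl((N\lambda/n)\min\{1,\lambda/k\}\bigr)$.
\end{lemma}

\begin{proof}
A \emph{triangle} is a set of three edges that meet pairwise in three
distinct vertices. Let $\varphi(d)$ be the largest number such that each
linear, triangle-free, $k$-uniform hypergraph with $m$ edges and maximum
degree at most $d$ has a matching of size at least $\varphi(d)m/d$. A greedy
choice gives $\varphi(d)\ge1/k$. We claim that if $k\ge10$ and $d\ge k^4$,
then some integer $d'\ge d/2$ satisfies
\begin{equation}\label{eq:nibble}
\varphi(d)\ge\frac1{4k}+\Bigl(1-\frac5k\Bigr)\varphi(d').
\end{equation}

Add dummy one-vertex edges so that all degrees are $d$, and mark each edge
independently with probability $z=1/(2kd)$. The marked original edges that
meet no other marked edge form a matching of expected size at least
$m/(4kd)$. An original edge \emph{survives} if none of its vertices is in a
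marked edge. This has probability $\xi(1-z)^d$, where
$\xi=(1-z)^{(k-1)(d-1)}\ge1/2$. Put $d'=\lceil(1+1/k)\xi d\rceil+1$.

Condition on the survival of an edge $e$, and let $v\in e$. Since the
hypergraph is linear and triangle-free, the other original edges at $v$
survive independently, each with probability $\xi$. By Chebyshev's
inequality, $v$ is in more than $d'$ surviving edges with probability at most
$2k^2/d\le2/k^2$. Discard the surviving edges that contain such a vertex.
The expected number that remain is at least
$m\xi(1-\frac1{2k})(1-\frac2k)\ge(1-\frac5k)md'/d$. Adding a largest matching
of the remaining edges to the first matching proves (\ref{eq:nibble}).
Iterating it $\lfloor\min\{k/10,\lambda/8\}\rfloor$ times, or using the greedy
bound if $k<10$, gives $\varphi(d)=\Omega(\min\{1,\lambda/k\})$ for
$d=\lceil3n^{1/3}\rceil$.

Now keep each edge of the given hypergraph independently with probability
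$\pi=n^{-2/3}$. Each edge is in at most $k^3n$ triangles. So, given that an
edge is kept, the probability is $o(1)$ that it is in a kept triangle or
contains a vertex that is in more than $d$ kept edges. Hence the size $\nu$
of a largest kept matching satisfies $\mathbb E\nu=\Omega(\varphi(d)N/n)$. The
total number of matchings $\mu$ is
$$\sum_\mu\pi^{-|\mu|}\Pr(\mu\text{ is kept})\ge\mathbb E(\pi^{-\nu})
\ge\pi^{-\mathbb E\nu},$$
which gives the result.
\end{proof}

The last tool describes a hyperplane by a generating set. This idea comes
from Crapo's theory of erections \cite{Cr}, and it is used for counting in
\cite{PPfixed}. Let $r\ge6$, and fix an integer $g$ with $r/2\le g<r$. Call a
circuit \emph{short} if it has at most $g$ elements. Let $\gen W$ be the
smallest superset $W'$ of $W$ such that no short circuit has exactly one
element outside $W'$. Thus $\gen W\subseteq\cl(W)$, and $\gen W$ depends only
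on $W$ and the short circuits.

\begin{lemma}\label{lem:gen}
\begin{itemize}
\item[(a)] A set of nullity $\nu$ that contains no short circuit has at least
$\binom{g+\nu}\nu$ bases.
\item[(b)] Each hyperplane is $\gen W$ for some set $W$ that contains no short
circuit.
\item[(c)] If the short circuits are known and $1\le w\le r^3$, then the family
of hyperplanes with at least $w$ bases costs $O(r^2V\lambda/w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Delete elements that lie in circuits, one at a time, until a basis
remains. When the nullity is $i\ge1$, the union of the circuits has rank at
least $g$, so there are at least $g+i$ choices. Each basis arises at most
$\nu!$ times.

(b) Start with a basis $W$ of the hyperplane $H$. While $\gen W\ne H$, add an
element of $H-\gen W$ to $W$. No step creates a short circuit.

(c) Choose such a set $W$ for each hyperplane in the family. Distinct
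hyperplanes have no common basis, so by (a) at most
$t_\nu=\binom n{r-1}/\max\{w,\binom{g+\nu}\nu\}$ of the chosen sets have
nullity $\nu$. They are among $\binom n{r-1+\nu}\le n^{2\nu+3}t_\nu$ sets. By
(\ref{eq:cost}), the total cost is $O(\lambda\sum_\nu(\nu+1)t_\nu)$. In the
series $\sum_{\nu\ge3}(\nu+1)/\binom{g+\nu}\nu$, the ratio of consecutive terms
is $(\nu+2)/(g+\nu+1)\le(\nu+2)/(\nu+4)$. Its sum is therefore at most a
constant times its first term, which is $O(r^{-3})$. The three terms with
$\nu\le2$ contribute $O(\lambda\binom n{r-1}/w)$ to the cost.
\end{proof}

\section{Application: a construction using codes}\label{sec:lower}

In this section $3\le r\le n/2$. Fix integers $c$ and $s$ with
$1\le c\le r-2$ and $s\ge2$. Put $h=r-c$ and $b=n-2(c+1)s$, and assume that
$b>r$. Let $A$ be the disjoint union of $c+1$ copies of $\mathbb Z_s$, and let
$B$ be a $b$-set disjoint from $A$. A \emph{label} is a set $Y\subseteq A$
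with one element in each copy, and its \emph{class} is the sum of these
elements. Each class has $s^c$ labels, and distinct labels $Y,Y'$ in one class
satisfy $|Y-Y'|\ge2$.

Let $\cS$ be a family of $h$-subsets of $B$. A \emph{block} is a set $S\cup Y$,
where $S\in\cS$ and $Y$ is a label; it has $r+1$ elements. Let $\cF$ be a
family of blocks. If $S\cup Y$ and $S'\cup Y$ are in $\cF$ and $|S-S'|=2$, we
call the $(r-1)$-set $(S\cap S')\cup Y$ a \emph{link} of $\cF$, with
\emph{ends} $S$ and $S'$. We impose three conditions.
\begin{itemize}
\item[(C1)] Distinct $S,S'\in\cS$ satisfy $|S-S'|\ge2$.
\item[(C2)] Distinct blocks $S\cup Y$ and $S\cup Y'$ in $\cF$ satisfy
$|Y-Y'|\ge2$.
\item[(C3)] If $G$ is a link, then $|(G\cap B)-S|\ge2$ for each $S\in\cS$ other
than its two ends, and $|G-G'|\ge3$ for each other link $G'$.
\end{itemize}

\begin{lemma}\label{lem:matroid}
Under these conditions there is a rank-$r$ matroid on $A\cup B$ whose cyclic
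flats are $\emptyset$, $A\cup B$, the set $B$ (of rank $h$), the sets in $\cS$
(of rank $h-1$), the links (of rank $r-2$), and the sets in $\cF$ (of rank
$r-1$).
\end{lemma}

\begin{proof}
The links and the sets in $\cS$ form an antichain and have nullity $1$. The
set $B$ and the sets in $\cF$ form an antichain and have nullities $b-h\ge2$
and $2$. Two sets in the second antichain contain at most one common set of
the first. So we have a lattice, and rank and nullity increase strictly on
it. The table verifies (\ref{eq:Z3}) for incomparable pairs, where
$S,S'\in\cS$, $F,F'\in\cF$, and $G,G'$ are links. In each row, the size of the
union is at least the bound shown, and the right side of (\ref{eq:Z3}) is at
most that bound.
$$\begin{array}{lll}
\text{pair}&\text{bound}&\text{reason}\\ \hline
S,S'&h+2&\text{(C1); the join is }B\\
S,G\text{, with $S$ an end of $G$}&r+1&S\cup G\in\cF\\
S,G\text{ otherwise, and }G,G'&r+2&\text{(C3)}\\
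S,F&r+3&\text{(C1)}\\
G,F&r+3&\text{(C2), (C3)}\\
G,B\text{ and }F,B&b+c+1&F\wedge B\in\cS\\
F,F'\text{ with a nonempty meet}&r+3&\text{(C1), (C2)}\\
F,F'\text{ otherwise}&r+4&\text{see below}
\end{array}$$
In the last row, $F\cap B\ne F'\cap B$. If $|F-F'|\le2$, then (C1) would force
the labels to agree, and $F\cap F'$ would be a link.
\end{proof}

Fix $\cS$ and a family $\cF_0$ that satisfy (C1)--(C3). Call a family $U$ of
blocks outside $\cF_0$ \emph{admissible} if $\cF_0\cup U$ satisfies (C2) and has
the same links as $\cF_0$. Subfamilies of admissible families are admissible.
Let $M_U$ be obtained from the matroid of Lemma \ref{lem:matroid} for
$\cF_0\cup U$ by adding one element parallel to each element of $A$. It has
rank $r$, has $n$ elements, and has no loops or coloops. As in \cite{Bo,BL},
the purpose of the parallel elements is to make points appear in the
configuration.

\begin{thm}\label{thm:construction}
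Admissible families $U$ of the same size give matroids $M_U$ with the same
$\G$-invariant. At most $n^{n+rt}$ admissible families give any one
configuration, where $t$ is the number of components of the graph on $\cS$ in
which the two ends of each link are adjacent.
\end{thm}

\begin{proof}
For $X\subseteq A\cup B$, let $\hat X$ be $X$ together with the added elements
that correspond to $X\cap A$.

Let $F=S\cup Y\in U$. By (C3), $F$ contains no link, so in the matroid on
$A\cup B$ the cyclic flats inside $F$ are $\emptyset$, $S$ and $F$. Removing $F$
from $U$ changes the rank of $W\subseteq A\cup B$ exactly when $F$ alone attains
the minimum in Theorem \ref{thm:axioms}. Comparison with the terms for
$A\cup B$, $\emptyset$ and $S$ shows that $W$ must then be $F$, or $F-x$ with
$x\in S$. Conversely, these sets are cyclic and have closure $F$, so only $F$
attains the minimum, and their rank rises from $r-1$ to $r$.

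Thus an ordering has different rank sequences in $M_U$ and $M_{U-F}$ exactly
when one of its initial segments is such a set $W$, up to parallel elements.
In that case each initial segment not contained in $\hat F$ has rank $r$ in both
matroids, so both sequences are determined by the positions of the elements of
$\hat F$. Hence $\G(M_U)-\G(M_{U-F})$ depends only on $n$, $r$ and $c$. This
proves the first statement.

Call the rank-one flats spanned by elements of $A$ \emph{points}. They are
cyclic. The members of $\cS$ are the cyclic flats of size $h$ that contain no
point. A block $S\cup Y$ is in $\cF_0\cup U$ if and only if the join of $S$ and
the points of $Y$ has rank $r-1$. Indeed, a nonspanning block has nullity at
least two, so it meets a proper cyclic flat of the matroid on $A\cup B$ in a set
of nullity at least two, and that flat can only be the block itself.

Choose one member of $\cS$ in each component. Let
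$\phi:\cZ(M_U)\to\cZ(M_{U'})$ be an isomorphism that preserves size and rank
and fixes the points and the chosen sets. Suppose that $\phi$ fixes an end $S$
of a link $G=(S\cap S')\cup Y$. Then it fixes $\hat F$, where $F=S\cup Y$. By
(C3), $F$ contains no other link. So, in both matroids, $S'$ is the only member
of $\cS$ whose join with the points of $Y$ is a hyperplane that has a meet of
size $|\hat G|$ with $\hat F$. Thus $\phi$ fixes $S'$. It follows that $\phi$
fixes all of $\cS$, and so $U=U'$ by the previous paragraph.

Therefore, among the families with a given configuration, $U$ is determined by
the images of the points and the $t$ chosen sets under an isomorphism from
$\cZ(M_U)$ to that configuration. There are at most $n$ choices for each point
and at most $n^r$ for each chosen set.
\end{proof}

\begin{example}
Let $r=3$, $c=1$ and $\cF_0=\emptyset$. Then $\cS$ is a set of parallel pairs on
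the line $B$. The admissible families are the $s\times s$ partial Latin squares
with symbols in $\cS$, and the $\G$-invariant sees only the number of filled
cells.
\end{example}

\begin{thm}\label{thm:lower}
For $3\le r\le n/2$, we have $\log f(n,r)=\Omega(V)$. If $r\le\lambda$, then
$\log f(n,r)=\Omega(V\min\{\lambda,\lambda^2/r^2\})$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:construction},
\begin{equation}\label{eq:lower}
\log f(n,r)\ge\log(\text{number of admissible families})-rt\lambda-O(n\lambda),
\end{equation}
and $n\lambda=o(V)$. We use the codes of Graham and Sloane \cite{GS}. Take a
prime $q$ with $n<q<2n$, regard $B$ as a subset of $\mathbb F_q$, and put
$\sigma_i(X)=\sum_{x\in X}x^i$. Distinct sets $X,X'\subseteq B$ of equal size
satisfy $|X-X'|\ge2$ if they have the same $\sigma_1$, and $|X-X'|\ge3$ if they
also have the same $\sigma_2$.

\smallskip\noindent\emph{Part 1: the bound $\Omega(V)$ for $r\le n^{49/50}$.}
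Let $c=\min\{r-2,100\}$, $s=\lfloor n/(8(c+1)r)\rfloor$ and $\cF_0=\emptyset$.
Since $n-b\le n/(4r)$, we have
$\binom bh\ge\frac34\binom nh=\Omega(p^c\binom nr)$. Let $\cS$ be a largest
family of $h$-subsets of $B$ on which $\sigma_1$ is constant. The number of
blocks is
\begin{equation}\label{eq:blocks}
|\cS|s^{c+1}\ge\binom bh s^{c+1}/q=\Omega(nV).
\end{equation}
Regard the classes as distinct elements of $\mathbb F_q$. For some
$\beta\in\mathbb F_q$, the family $\cP$ of blocks $S\cup Y$ for which
$\sigma_2(S)-\beta$ is the class of $Y$ has size $\Omega(V)$. It satisfies (C2)
and has no links, so all its subfamilies are admissible. Discard the members
of $\cS$ that are in no block of $\cP$. Then $t=|\cP|/s^c$. Either $c=100$ and
$s^c=\Omega(n^2)$, or $r$ is bounded and $s=\Omega(n)$. In both cases
$rt\lambda=o(|\cP|)$, and (\ref{eq:lower}) gives the bound.

\smallskip\noindent\emph{Part 2: the bound for $r\le\lambda$.}
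Take $c=1$, and define $s$, $\cF_0$ and $\cS$ as at the start of Part 1, so that
(\ref{eq:blocks}) holds. Form a hypergraph with one edge for each block
$S\cup Y$. The vertices of this edge are the pairs $(S,y)$ with $y\in Y$ and the
pairs $(R,Y)$ with $R\subset S$ and $|R|=h-2$. Each edge has
$2+\binom{r-1}2\le r^2$ vertices. By (C1), the hypergraph is linear and has
maximum degree at most $n$. Its matchings are the admissible families. By Lemma
\ref{lem:nibble}, the logarithm of their number is
$\Omega(|\cS|s^2n^{-1}\min\{\lambda,\lambda^2/r^2\})$. Since $t=|\cS|$ and
$s^2/n=\Omega(n/\lambda^2)$, the term $rt\lambda$ is negligible, and
(\ref{eq:lower}) and (\ref{eq:blocks}) give the bound.

\smallskip\noindent\emph{Part 3: the bound $\Omega(V)$ for $r>n^{49/50}$.}
Here we use links to make $t$ small. Let $c=2$ and $s=\lceil K/p\rceil$, where
$K$ is a large constant. Let $a=\lceil n^{1/10}\rceil$ and
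$L=\lceil n^{1/50}\rceil$. Partition $B$ into $B_0,B_1,\ldots,B_{100}$, where
each $B_i$ with $i\ge1$ consists of two halves of size $a$.

A subset of such a $B_i$ has \emph{shape} $(x,y)$ if it has $x$ elements in the
first half and $y$ in the second. The shape is \emph{typical} if $x$ and $y$ are
within $(pa)^{2/3}$ of $pa$. A \emph{path} is a sequence $X_1,\ldots,X_L$ of
subsets of $B_i$ in which each step deletes two elements of the first half and
adds two of the second. We claim that there is a family of disjoint paths that
covers a fraction $1-o(1)$ of the sets of each typical shape, and in which each
set occurs as $X_j\cap X_{j+1}$ for only $O(p^{-2})$ steps.

To see this, partition $\mathbb Z^2$ into arithmetic progressions of length $L$
with difference $(-2,2)$, and consider one that contains a typical shape. The
numbers $\binom ax\binom ay$ for consecutive shapes in it have ratio
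$1+O((pa)^{-1/3})$, and $L=o((pa)^{1/3})$. So all these numbers are $(1+o(1))m$,
where $m$ is the least of them. Also
$\binom a{x-2}\binom ay=\Omega(p^2m)$. Form the layered network in which sets of
consecutive shapes $(x,y)$ and $(x-2,y+2)$ are joined through their subsets of
shape $(x-2,y)$. Give the former sets capacity $1$ and the latter a suitable
integer capacity $O(p^{-2})$. The flow of value $m$ that is uniform on each layer
is feasible. An integral flow of value $m$ gives $m$ disjoint paths, and the
claim follows.

A \emph{grid} is a product of $100$ of these paths, one from each $B_i$, viewed
as a graph. Its $L^{100}\ge n^2$ vertices are subsets of $B-B_0$ of equal size.
Distinct grids are disjoint. Vertices $X,X'$ at distance $j$ in a grid satisfy
$|X-X'|=2j$. Say that two grids \emph{clash} if they have vertices $X,X'$ of
equal size with $|X-X'|\le4$. Given the first grid, the second is determined by
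$X\triangle X'$ and the position of $X$ on at most eight paths. So we can color
the grids with $O((aL)^8)=O(n^{48/50})$ colors so that clashing grids get
different colors. Since $s=O(n^{1/50})$, there is an injection $\psi$ from the
set of pairs (class, color) to $\mathbb F_q$.

Given $\beta_1,\beta_2\in\mathbb F_q$ and $j_0\in\mathbb Z_4$, let $\cS$ consist
of the $h$-sets $S=W\cup X$ such that $W\subseteq B_0$, $X$ is a vertex of a grid,
and
$$|X|\equiv j_0\pmod 4,\qquad\sigma_1(W)=\beta_1,\qquad
\sigma_2(W)=\beta_2+\psi(\alpha,\chi),$$
where $\chi$ is the color of that grid and $\alpha$ is some class. We call
$\alpha$ the class of $S$. Fixing $W$ and the grid partitions $\cS$ into
\emph{copies} of grids. Since $h/b=p+O(1/n)$, a uniformly random $h$-subset of $B$
has a typical shape in each $B_i$ with probability $1-o(1)$, by Chebyshev's
inequality. So it meets $B-B_0$ in a grid vertex with probability $1-o(1)$. Also
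$\binom bh=\Omega(\binom nh)=\Omega(p^2\binom nr)$, because $n-b=O(1/p)$. By
averaging, we can choose $\beta_1,\beta_2,j_0$ so that
$$|\cS|s^2=\Omega\Bigl(p^2\binom nr s^3/q^2\Bigr)=\Omega(V).$$
Members $W\cup X$ and $W'\cup X'$ of $\cS$ have the following properties.
\begin{itemize}
\item[(i)] If $|X|$ and $|X'|$ differ by at most three, they are equal.
\item[(ii)] If $|X|=|X'|$ and $W\ne W'$, then $|W-W'|\ge2$. If also the classes
and the grids agree, then $|W-W'|\ge3$.
\item[(iii)] If $W=W'$ and $|X-X'|\le4$, then the two sets are in the same copy.
\end{itemize}
These give (C1). They also show that sets $S,S'\in\cS$ of the same class with
$|S-S'|=2$ are adjacent vertices of one copy.

Reserve $\lfloor s^2/2\rfloor$ labels in each class. For each class, assign a
reserved label of that class to every edge $XX'$ of every grid. We require
distinct edges to get distinct labels if they have the same intersection
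$X\cap X'$, or if they lie in one grid and have endpoints at distance at most two.
Each edge is constrained by $O(p^{-2})$ others, so this can be done greedily if
$K$ is large. For each edge $SS'$ of a copy, put $S\cup Y$ and $S'\cup Y$ in
$\cF_0$, where $Y$ is the label of the edge for the class of the copy. Each copy
is a bipartite graph. Let $\cP$ consist of the blocks $S\cup Y$ such that $S$ is
in a fixed largest side of its copy and $Y$ is an unreserved label in the class
of $S$. Then $|\cP|=\Omega(|\cS|s^2)$.

The family $\cF_0\cup\cP$ satisfies (C2). By the remark after (i)--(iii) and the
choice of labels, its links are just the sets $G=W\cup I\cup Y$ that come from
edges of copies, where $I$ is the intersection of the grid edge and $Y$ is its
label. We check (C3) for such a link.

Suppose that $S'=W'\cup X'\in\cS$ and $|(W\cup I)-S'|\le1$. Then
$|I|-1\le|X'|\le|I|+3$, so $|X'|=|I|+2$ by (i), and $W=W'$ by (ii). Both endpoints
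$X$ of the grid edge satisfy $|X-X'|\le3$. By (iii), $S'$ is in the same copy, at
distance at most one from both ends of $G$. So it is one of them.

Next suppose that $G'=W'\cup I'\cup Y'$ is a link and $|G-G'|\le2$. By (i),
$|I|=|I'|$. If $W\ne W'$, then (ii) forces $I=I'$ and $Y=Y'$. The classes and the
grid edges then agree, so $|W-W'|\ge3$, a contradiction. Thus $W=W'$. By (iii),
the two edges are in one copy and have endpoints at distance at most two. If they
were distinct, we would have $|Y-Y'|\ge2$, so $I=I'$, contrary to the previous
paragraph. Hence $G=G'$, and (C3) holds.

So all subfamilies of $\cP$ are admissible. Since $t\le|\cS|/n^2$, we have
$rt\lambda=o(|\cP|)$, and (\ref{eq:lower}) completes the proof.
\end{proof}

\section{Application: counting configurations of small rank}\label{sec:small}

When the rank is small, we can afford to record all flats other than the
hyperplanes. We then need only the hyperplanes that are joins of smaller cyclic
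flats.

\begin{thm}\label{thm:small}
If $3\le r\le\lambda^{20}$, then
$\log\kappa(n,r)=O(V\min\{\lambda,1+\lambda^2/r^2\})$.
\end{thm}

\begin{proof}
Theorem \ref{thm:PP} gives the result for $r<10^4$, so let $r\ge10^4$. By the
same theorem, the truncation of $M$ to rank $r-1$ costs
$O(r^2V\lambda/n)=o(V)$. Record it, and take $g=r-1$. The short circuits, the
independent $(r-1)$-sets and the flats of rank at most $r-2$ are now known. Call
a hyperplane \emph{visible} if it is spanned by its short circuits. Visible
hyperplanes are cyclic.

If a cyclic hyperplane $H$ is not visible, then its short circuits span a cyclic
flat $F$ of rank at most $r-2$, and the cyclic flats properly contained in $H$ are
those contained in $F$. For the configuration, it is enough to know how many such
hyperplanes there are with each pair $(F,\nul(H))$. There are
$O(\sqrt n\binom n{r-2})$ pairs with $\nul(H)<\sqrt n$. At most
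$\binom n{r-1}/\sqrt n$ other pairs occur, since $H$ has at least $\nul(H)$ bases.
Each pair and its multiplicity cost $O(r\lambda)$, so the total cost is $o(V)$.

It remains to find the visible hyperplanes. Call a hyperplane \emph{forced} if it
is $\gen I$ for one of its bases $I$. It suffices to find the unforced visible
hyperplanes. Indeed, the visible hyperplanes are the maximal sets among these and
the sets $\gen I$ that are spanned by their short circuits, where $I$ ranges over
the independent $(r-1)$-sets. By Lemma \ref{lem:gen}(c), the hyperplanes with at
least $r^3/1000$ bases cost $O(V\lambda/r)$, which is within the claimed bound.
Let $H$ be an unforced visible hyperplane with fewer bases than this.

We claim that $N=(M|H)^*$ is simple. It has no loops, since $H$ is cyclic.
Suppose that $M|H$ has a series class $S$ with $|S|\ge2$. Then
$\rk(H-S)\le r-2$. As $H$ is visible, some short circuit in $H$ meets $S$, and so
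contains $S$. Let $x\in S$, let $J$ be a basis of $H-S$, and let $I=J\cup(S-x)$.
Then $I$ is a basis of $H$. The set $\gen I$ contains $H-S$, since fundamental
circuits over $J$ are short, and so it contains $x$. Thus $H$ is forced, a
contradiction.

Fix a basis $I$ of $H$. Each triple in $I$ that is independent in $N$ extends, by
elements of $H-I$, to a basis of $N$. So there are fewer than $r^3/1000$ such
triples. Since $N$ is simple, some line of $N$ must contain a set
$\Lambda\subseteq I$ with $|\Lambda|\ge0.99r$; otherwise there would be at least
$(r-1)(r-2)(0.01r-1)/6$ such triples. Let $Z$ be the union of $\Lambda$ and a
basis of $H-\Lambda$. Since $N|\Lambda$ is uniform of rank two, $|Z|=r+1$, and
deleting any two elements of $\Lambda$ from $Z$ leaves a basis of $H$. Moreover
$\gen Z=H$. For if $x\in H-\gen Z$, then replacing any three elements of $\Lambda$
in $Z$ by $x$ gives a basis of $H$, and $\binom{|\Lambda|}3>r^3/1000$.

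Let $\cU$ be the known family of $(r+1)$-sets $Z$ that have a subset $\Lambda(Z)$
of size at least $0.99r$ such that deleting any two elements of $\Lambda(Z)$ from
$Z$ leaves an independent set. Fix $\Lambda(Z)$ for each $Z$. Two members of $\cU$
\emph{conflict} if they share an independent $(r-1)$-set. The remaining
hyperplanes are determined by a subfamily of $\cU$ without conflicts. Such a
subfamily has $O(\binom n{r-1}/r^2)=O(V)$ members, so it costs $O(V\lambda)$. To
see that it also costs $O(V(1+\lambda^2/r^2))$, we apply Lemma \ref{lem:KW} with
$P=100\binom n{r-1}/r^2$ and $\theta=\Theta(r^{-2})$. It is enough to show that if
$\cA\subseteq\cU$ and $\mu=|\cA|/P\ge1$, then some member of $\cA$ conflicts with
$\Omega(\mu r^2)$ others.

Say that $e\in\Lambda(Z)$ is \emph{rich} for $Z$ if $Z-e$ lies in at least $\mu+2$
members of the current family. Starting from $\cA$, repeatedly delete a member
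that has fewer than $r/10$ rich elements.

Suppose that a nonempty family remains, and take $Z$ in it. Choose a rich element
$e$ for $Z$, and another member $Z'=Z-e+x$. Then choose an element
$e'\in\Lambda(Z)-e$ that is rich for $Z'$, and a member $Z''=Z'-e'+x'$ with
$x'\notin\{e,e'\}$. There are at least $(r/10)\mu(r/20)\mu$ ways to do this. Each
$Z''$ arises at most four times and conflicts with $Z$, as required.

Otherwise every member is deleted. Let $\tau(Z)$ consist of the sets $Z-\{e,e'\}$,
where $e$ and $e'$ are distinct elements of $\Lambda(Z)$ that are not rich when $Z$
is deleted. Then $|\tau(Z)|\ge r^2/3$, so $m=\sum_Z|\tau(Z)|$ is at least
$33\mu\binom n{r-1}$. By convexity, there are at least $16\mu m$ triples
$(I,Z,Z')$ with $I\in\tau(Z)\cap\tau(Z')$ and $Z$ deleted before $Z'$. For given $Z$
and $I$, at most $2(\mu+1)\le4\mu$ of them have $|Z-Z'|=1$. In the others,
$I=Z\cap Z'$. So there are at least $12\mu m\ge4\mu r^2|\cA|$ conflicting pairs,
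which completes the proof.
\end{proof}

\section{Application: counting configurations of large rank}\label{sec:large}

\begin{thm}\label{thm:large}
If $\min\{r,n-r\}\ge\lambda^{20}$, then $\log\kappa(n,r)=O(V)$.
\end{thm}

We assume this hypothesis throughout the section. Let $\eta=\lambda^{-7}$. A
circuit is now \emph{short} if it has at most $g=\lfloor(1-\eta)r\rfloor$ elements,
and a cocircuit is \emph{short} if it has at most $(1-\eta)(n-r)$ elements. Let
$\cK$ be the family of nonspanning $(r+1)$-sets that contain no short circuit.
Dually, let $\cK^*$ be the family of dependent $(r-1)$-sets that meet every short
cocircuit.

We first record these four families. The nonbases that are still unknown then
fall into components, each determined by any one of its members. We record the
large components individually. For the small ones, we show that the configuration
depends only on how many there are of each of a few types.

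\begin{lemma}\label{lem:skeleton}
The short circuits, the short cocircuits, $\cK$ and $\cK^*$ together cost $O(V)$.
\end{lemma}

\begin{proof}
The hypothesis and $V$ are invariant under duality, so each step below applies to
both $M$ and $M^*$.

Let $C$ be a short circuit and $J$ a basis of $M/C$. Each set between $C$ and
$C\cup J$ has $C$ as its only circuit. A $p$-random set lies in this interval with
probability
$$p^{|C|}(1-p)^{n-r-1}\ge e^{\eta r(1-p)}p^r(1-p)^{n-r}.$$
These events are disjoint, and $\eta r(1-p)\ge\lambda^{13}/2$. By (\ref{eq:mode}),
there are at most $V/n$ short circuits, so they cost $O(V)$. Record them in $M$ and
$M^*$.

By Lemma \ref{lem:gen}(c), the hyperplanes with at least $\lambda r^2$ bases cost
$O(V)$. Record them, and do likewise in $M^*$. By Lemma \ref{lem:gen}(a) and (b),
each other hyperplane is $\gen W$ for a set $W$ with $r-1\le|W|\le r+1$. So all
hyperplanes lie in a known family of at most $4n\binom nr$ sets. By duality, the
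same is true of the circuits.

The members of $\cK$ that lie in a recorded hyperplane are known. Let $\cK'$ be the
family of the others, and let $Z\in\cK'$. By Lemma \ref{lem:gen}(a), $Z$ has nullity
exactly two. Each of its circuits omits at most $\eta r+1$ of its elements. So
$M|Z$ has at most $\eta r+1$ coloops, and if $e$ is not a coloop, then $Z-\{e,e'\}$
is dependent for at most $\eta r$ elements $e'$. Thus $Z$ has at most $3\eta r^2$
dependent $(r-1)$-subsets, and at least $r^2/3$ independent ones. Two $(r+1)$-sets
share at most $r$ subsets of size $r-1$. So a hyperplane that contains
$m=\lceil4\lambda\rceil$ members of $\cK'$ would have at least
$mr^2/3-\binom m2r>\lambda r^2$ bases. Hence at most $4\lambda$ members of $\cK'$
have the same closure, and $|\cK'|=O(\lambda V)$.

We now build a list $\cC$ of circuits, starting with the empty list. Call
$Z\in\cK'$ \emph{open} if it contains at most one listed circuit. While some
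unlisted circuit lies in more than $\lambda^2$ open sets, list it. Each $Z$ is
counted in at most two steps, so $|\cC|\le2|\cK'|/\lambda^2=O(V/\lambda)$. By
(\ref{eq:cost}), $\cC$ costs $O(V)$. An $(r+1)$-set that contains two circuits is
nonspanning, so only the open sets remain to be found.

Let $\cU$ be the family of $(r+1)$-sets that contain no short circuit and at most
one listed circuit. For $Z\in\cU$, let $\tau(Z)$ consist of $w=\lceil r^2/3\rceil$
of its $(r-1)$-subsets that contain no listed circuit. Any two of these families
share at most $r$ sets. Let $Z$ be open. The independent sets in $\tau(Z)$ lie only
in open sets that have the same closure as $Z$. Each dependent set in $\tau(Z)$
contains an unlisted circuit, and so lies in at most $\lambda^2$ open sets. Summing
over the other open sets $Z'$ gives
$$\sum_{Z'}|\tau(Z)\cap\tau(Z')|\le4\lambda r+3\eta r^2\lambda^2\le\lambda^{-3}w.$$
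By Lemma \ref{lem:pack}, the family of open sets costs $O(V)$. So $\cK$ costs
$O(V)$, and by duality so does $\cK^*$.
\end{proof}

From now on, assume that $r\le n/2$ and fix the data in Lemma \ref{lem:skeleton}.
The next step adapts an idea of Pendavingh and van der Pol \cite{PPbases}, who
recover a component of nonbases in the Johnson graph from one of its vertices.

Call an $r$-set \emph{ordinary} if it contains no short circuit and meets every
short cocircuit. All other $r$-sets are nonbases. Form a graph on the ordinary
sets by joining $X$ and $X'$ if $|X-X'|=1$ and either $X\cup X'$ contains a short
circuit or $X\cap X'$ is disjoint from a short cocircuit. If $X$ is a nonbasis, then
so is each neighbor $X'$. In the first case $X\cup X'$ contains two circuits, and
the second case is dual.

Call a component \emph{free} if, for each of its members $X$,
\begin{itemize}
\item no set $X+x$ is in $\cK$ or contains two short circuits, and
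\item no set $X-x$ is in $\cK^*$ or is disjoint from two short cocircuits.
\end{itemize}
The graph and its free components are known, and the other components consist of
nonbases. Call a free component \emph{active} in $M$ if it consists of nonbases.
These notions are preserved by passing to $M^*$ and taking complements.

Let $X$ be in a free component. Let $X^+$ be the set of $x\notin X$ for which $X+x$
contains a short circuit; denote that circuit by $C(X,x)$. Let $X^-$ be the set of
$x\in X$ for which $X-x$ is disjoint from a short cocircuit; denote that cocircuit by
$D(X,x)$. Put $H_X=X\cup X^+$ and $C_X=X-X^-$.

Suppose that the component is active. For $x\notin X$, the set $X+x$ is nonspanning
if and only if $x\in X^+$, and $X^+\subseteq\cl(X)$. It follows that $\rk(X)=r-1$ and
$\cl(X)=H_X$. Dually, $C_X$ is the unique circuit in $X$. If $X-e+x$ is a nonbasis,
then $e\in X^-$ or $x\in X^+$. Therefore members of distinct active components never
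share an $(r-1)$-subset.

Let $\ell=\lceil r/100\rceil$. Call a component \emph{large} if it has at least
$\ell$ members, and \emph{small} otherwise.

\begin{lemma}\label{lem:largecomp}
The family of large active components costs $O(V)$.
\end{lemma}

\begin{proof}
Let $\cU$ be the family of large components that are active in at least one matroid
with the fixed data. For $Q\in\cU$, fix a set $R(Q)$ of $\ell$ members of $Q$. There
are at least $\ell(1-\eta)r-\binom\ell2$ sets $X-e$ with $X\in R(Q)$ and $e\in C_X$.
Let $\tau(Q)$ consist of $w=\lceil\ell r/2\rceil$ of them. For the components active
in $M$, these families are disjoint. By Lemma \ref{lem:pack}, it suffices to show
that $|\tau(Q)\cap\tau(Q')|=O(\sqrt\eta\,r^2)$ for all distinct $Q,Q'\in\cU$.

For each set in $\tau(Q)\cap\tau(Q')$, join one member of $R(Q)$ that contains it to
one member of $R(Q')$ that contains it. In the resulting bipartite graph, distinct
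edges have distinct intersections. So a common neighbor $X'$ of distinct
$X_1,X_2\in R(Q)$ is contained in $Z=X_1\cup X_2$. If $|X_1-X_2|=2$, there are at most
four such sets $X'$. If $|X_1-X_2|=1$, then $Z=X'\cup X_1$, and this set contains no
short circuit because $Q\ne Q'$. In a matroid in which $Q'$ is active, $Z$ is
therefore spanning. Its unique circuit is not short, so $Z$ contains at most
$\eta r+1$ nonbases. Thus any two vertices in $R(Q)$ have at most $\eta r+4$ common
neighbors. Counting paths of length two shows that there are at most
$\ell+\ell\sqrt{\ell(\eta r+4)}$ edges, as required.
\end{proof}

Record the large active components. We now know the family $\mathcal B$ that consists
of the bases of $M$ and the members of the small active components. Put
$$\bar r(W)=\max\{|W\cap X|:X\in\mathcal B\}.$$
For a small active component $Q$, let $A_Q$ be the set of elements that are in some
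but not all members of $Q$. Since $Q$ is connected, $|A_Q|\le2\ell$, so all circuits
and cocircuits inside $A_Q$ are short. The set $S_Q=X-A_Q$ is the same for all
$X\in Q$, and it has at least $r/2$ elements. Choose one $X\in Q$ and call
$(A_Q,X\cap A_Q)$ the \emph{type} of $Q$.

\begin{lemma}\label{lem:local}
Let $Q$ be a small active component and $X\in Q$. Write $A=A_Q$, $S=S_Q$ and $H=H_X$.
\begin{itemize}
\item[(a)] The neighbors of $X$ are the sets $X+x-e$ with $x\in X^+$ and
$e\in C(X,x)-x$, and the sets $X-x+e$ with $x\in X^-$ and $e\in D(X,x)-x$. All the sets
$C(X,x)$ and $D(X,x)$ lie in $A$.
\item[(b)] We have $S\subseteq C_X$ and $H\subseteq S\cup A$. Each circuit in $H$
either lies in $A$ or contains $S$.
\item[(c)] The set $X\cap A$ is a basis of $H\cap A$, and $S\cup J\in Q$ for every basis
$J$ of $H\cap A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $e\in C(X,x)-x$, then $X+x-e$ contains no short circuit, since $C(X,x)$ is the
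only one in $X+x$. It spans $H$, so the only cocircuit that it avoids is $E-H$, which
is not short. So it is ordinary and is a neighbor of $X$. Conversely, if $X+x-e$ is
ordinary and $X+x$ contains a short circuit, then that circuit contains $e$. The other
neighbors are treated dually. The last statement follows because $M$ has no loops or
coloops.

(b) By (a), $X^+\cup X^-\subseteq A$, which gives the two inclusions. The set $X\cap A$
does not contain $C_X$ and it spans $X^+$, so it is a basis of $H\cap A$. For $e\in S$,
the set $X-e$ is a basis of $H$, so $\rk(H-e)=\rk(H\cap A)+|S-e|$. Thus the elements of
$S-e$ are coloops of $M|(H-e)$, and each circuit in $H-e$ lies in $A$.

(c) Any two bases of $H\cap A$ are connected by single exchanges. Each exchange uses a
circuit inside $A$, which is short, so (a) applies at each step.
\end{proof}

\begin{lemma}\label{lem:types}
The configuration of $M$ is determined by the recorded data and the number of small
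active components of each type.
\end{lemma}

\begin{proof}
Say that a set $W$ is \emph{attached} to a small active component $Q$ \emph{through}
$X\in Q$ if $|W\cap X|>\rk(W)$. In that case $W\cap X$ has nullity one and spans $W$,
so $C_X\subseteq W\subseteq H_X$ and $W-A_Q=S_Q$. Attachment is preserved by dualizing
and complementing. We have $\bar r\ge\rk$, and $\bar r(W)>\rk(W)$ if and only if $W$ is
attached to some small active component. A set with at most $2\ell$ or at least
$n-2\ell$ elements is not attached.

\smallskip\noindent\emph{Step 1: the unattached cyclic flats and their ranks are
known.} We claim that they are the sets $W$ such that
\begin{equation}\label{eq:barcyclic}
\bar r(W-e)=\bar r(W)\ \text{ for all }e\in W,\qquad
\bar r(W+e)>\bar r(W)\ \text{ for all }e\notin W.
\end{equation}
An unattached cyclic flat satisfies (\ref{eq:barcyclic}), since $\bar r$ is monotone,
$\bar r\ge\rk$, and $\bar r(W)=\rk(W)$. Conversely, let $W$ satisfy
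(\ref{eq:barcyclic}). It is enough to show that no set $W'$ with
$|W\triangle W'|\le1$ is attached. Suppose that $W'$ is attached to $Q$ through $X$.
Condition (\ref{eq:barcyclic}) is self-dual, so we may assume that $W\subseteq W'$.
Then $W\subseteq H_X$, and $W$ contains some $e\in S_Q$. For every $U\subseteq H_X$,
$$\bar r(U)=|U\cap S_Q|+\rk(U\cap A_Q).$$
Indeed, Lemma \ref{lem:local}(c) gives the inequality $\ge$, and the reverse holds
because $U\cap A_Q$ is unattached. Hence $\bar r(W-e)<\bar r(W)$, a contradiction.

\smallskip\noindent\emph{Step 2: a cyclic flat $F$ is attached to at most one
component.} Let $F$ be attached to $Q$ through $X$ and to $Q'$ through $X'$. The set
$X''=(X'\cap F)\cup(X-F)$ has $r$ elements and spans $H_X$. Its unique circuit is
$C_{X'}$, which is not short and so contains $S_Q$ by Lemma \ref{lem:local}(b). Thus
$X''\cap A_Q$ is a basis of $H_X\cap A_Q$, and $X''\in Q$ by Lemma \ref{lem:local}(c).
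The dual argument, with the roles of $X$ and $X'$ exchanged, gives $X''\in Q'$. So
$Q=Q'$.

\smallskip\noindent\emph{Step 3: if a cyclic flat $F$ is attached to $Q$, then each
cyclic flat $F'$ comparable to $F$ is attached to $Q$, lies in $A_Q$, or contains
$E-A_Q$.} By duality, assume that $F'\subseteq F$. Let $F$ be attached through $X$. If
$F'\not\subseteq A_Q$, then some circuit in $F'$ contains $S_Q$, by Lemma
\ref{lem:local}(b). So $\rk(F')<\rk(F'\cap A_Q)+|S_Q|$. Extend a basis of $F'\cap A_Q$
to a basis $J$ of $H_X\cap A_Q$. Then $F'$ is attached through $S_Q\cup J\in Q$.

\smallskip\noindent\emph{Step 4: the type of $Q$ determines the triples
$(F\cap A_Q,|F|,\rk(F))$ for the cyclic flats $F$ attached to $Q$.} By Lemma
\ref{lem:local}(a), the sets $C(X,x)$ are the short circuits in $A_Q$ that have exactly
one element outside $X\cap A_Q$, and dually for the sets $D(X,x)$. So $A_Q$ and
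$X\cap A_Q$ determine these sets, and hence the intersections of the neighbors of $X$
with $A_Q$. Since $Q$ is connected, the type determines $X\cap A_Q$ for every $X\in Q$.
The flats attached through $X$ are the sets $\cl(W)$ with $C_X\subseteq W\subseteq X$.
Taking fundamental circuits over $X-e$, for some $e\in S_Q$, shows that
$$\cl(W)=W\cup\{x\in X^+:C(X,x)-x\subseteq W\}.$$
This flat has rank $|W|-1$. It is cyclic if and only if each element of $W-C_X$ lies in
one of these circuits $C(X,x)$. All of this can be read from the intersections with
$A_Q$ and from $|S_Q|=r-|X\cap A_Q|$.

\smallskip
By Steps 2 and 3, cyclic flats attached to different components are incomparable. Two
that are attached to $Q$ compare as their intersections with $A_Q$ do. Finally, let $F$
be attached to $Q$ and let $F'$ be unattached. By Step 3, $F'\subseteq F$ if and only if
$F'\subseteq F\cap A_Q$, and $F\subseteq F'$ if and only if
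$(E-A_Q)\cup(F\cap A_Q)\subseteq F'$. So Steps 1 and 4 give the whole configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By duality, let $r\le n/2$. The data in Lemmas \ref{lem:skeleton} and
\ref{lem:largecomp} cost $O(V)$. Since $en/\ell\le(n/r)^{10}$ and $2\ell\le r/40$, the
number of possible types is at most
$$4^\ell\sum_{i\le2\ell}\binom ni\le(en/\ell)^{2\ell}\le(n/r)^{r/4}\le\binom nr^{1/4}.$$
The number of components of each type costs at most $n$, and $n\binom nr^{1/4}=o(V)$.
Lemma \ref{lem:types} completes the proof.
\end{proof}

\section{Application: almost all configurations}\label{sec:G}

Let $\gamma(n,r)$ be the number of $\G$-invariants of rank-$r$ matroids on $n$ elements
that have no loops and no coloops.

\begin{lemma}\label{lem:G}
Uniformly for $3\le r\le n-3$, we have $\log\gamma(n,r)=o(V)$.
\end{lemma}

\begin{proof}
By duality, let $r\le n/2$. First suppose that $r\le\lambda^{20}$. The rank-one flats
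have at most $\sqrt{2n}$ different sizes, and the set of these sizes costs $n$. There
remain at most $\sqrt{2n}\binom n{r-2}$ possible sequences of sizes for a maximal chain
of flats, and each occurs at most $n^r$ times. By Theorem \ref{thm:cat}, $\G(M)$ costs
$O(n+Vr^4\lambda/\sqrt n)=o(V)$.

Now let $r>\lambda^{20}$. Call a set \emph{remote} if its rank is at most $0.9r$ or its
nullity is at least $0.1(n-r)$. The number of flats of rank at most $0.9r$ is at most
$\sum_{i\le0.9r}\binom ni\le ne^{-\Omega(r)}\binom nr$. If a flat $F$ has nullity at
least $0.1(n-r)$, then a $p$-random set has closure $F$ with probability at least
$$p^{\rk(F)}(1-p)^{n-|F|}\ge(1-p)^{-\nul(F)}p^r(1-p)^{n-r}\ge e^{r/20}p^r(1-p)^{n-r}.$$
So, by (\ref{eq:mode}), there are $O(ne^{-\Omega(r)}\binom nr)$ remote flats. Record them
with their ranks, at cost $o(V)$. The least rank of a recorded flat that contains a set
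$W$ is at least $\rk(W)$, with equality if $W$ is remote. Hence the remote sets and their
ranks are known. So we know the multiplicity in $\G(M)$ of each rank sequence that makes
all initial segments remote.

Each other rank sequence has an initial segment with more than $0.9r$ ones and fewer than
$0.1(n-r)$ zeros. If this segment has length $j$, its number of ones exceeds $pj$ by at
least $0.8(1-p)r\ge0.4r$. By Hoeffding's inequality for sampling without replacement
\cite{Ho}, there are at most $ne^{-0.32r}\binom nr$ such sequences. Each multiplicity is
at most $n!$, so these also cost $o(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By duality, let $r=\rho$. The three quantities
$$1+\frac{\lambda^2}{r^2+\lambda},\qquad
\max\bigl\{1,\min\{\lambda,\lambda^2/r^2\}\bigr\},\qquad
\min\{\lambda,1+\lambda^2/r^2\}$$
agree up to constant factors. Since $f\le\kappa$, Theorems \ref{thm:lower},
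\ref{thm:small} and \ref{thm:large} give the order of $\log f$ and of $\log\kappa$. In
particular, $\log\kappa=\Omega(V)$, so $\log(n\gamma)=o(\log\kappa)$ by Lemma \ref{lem:G}.
Group the configurations by $\G$-invariant. The groups with fewer than $\kappa/(n\gamma)$
members contain at most $\kappa/n$ configurations in all. Each other group has
$\kappa^{1-o(1)}$ members. This proves the last statement and the relation
$\log f=(1-o(1))\log\kappa$.
\end{proof}

\end{document}
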